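\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title{Hyperbolic Knots with Six Unknotting Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unknotting set of a knot records the signs and linking numbers of the full twists that unknot it. Allen and Livingston asked whether a nontrivial knot can have the same unknotting set, $\{2^-,1^-,0^-,0^+,1^+,2^+\}$, as the unknot. We show that $8_9$ does. So do infinitely many hyperbolic knots for which all six twists involve the fewest strands possible. More generally, given finitely many trivial tangle replacements on a knot, there are infinitely many hyperbolic knots on which replacements of the same types have the same results. It follows that the link of every simplex in the Gordian complex is contractible. The construction twists along a curve that becomes trivial after any one of several 2-handle additions. It depends on theorems of Kawauchi and Myers.
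\end{abstract}

\maketitle

\section{Introduction}

A full twist on a bundle of parallel strands is a natural generalization of a crossing change. Ohyama \cite{Ohyama} showed that two such twists suffice to untie any knot, while Miyazaki and Yasuhara \cite{MY} showed that one does not always suffice. Allen and Livingston \cite{AL} studied the single twists that untie a knot $K$ by means of its \emph{unknotting set} $\U(K)$. The symbol $l^{+}$ (respectively, $l^-$) belongs to $\U(K)$ if $K$ is unknotted by a positive (respectively, negative) full twist along a circle whose linking number with $K$ is $l\geq 0$. For instance, they show that
\[
\U(T_{2,3})=\{3^-,2^-,0^+\} \qquad\text{and}\qquad \U(4_1)=\{2^-,0^-,0^+,2^+\}.
\]
Their obstructions come from Seifert forms, Casson--Gordon invariants, and Heegaard Floer homology. Much less is known about constructing knots that have many different unknotting twists.

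\subsection{Unknotting sets}

The unknotting set of the unknot is
\[
\U_0=\{2^-,1^-,0^-,0^+,1^+,2^+\}.
\]
In item (2) of their closing list of problems, Allen and Livingston ask whether a nontrivial knot can have this unknotting set. They describe this as ``perhaps the most basic open question about which sets occur as unknotting sets.'' Our first result answers it.

\begin{theorem}\label{six}
The knot $8_9$ has unknotting set $\U_0$. There are also infinitely many hyperbolic knots $J$ with $\U(J)=\U_0$ for which the twists of linking numbers $0$ and $2$ can be performed on two strands and the twists of linking number $1$ can be performed on three strands.
\end{theorem}

These numbers of strands are the smallest possible for a nontrivial knot. The number of strands has the same parity as the linking number, and a twist on at most one strand has no effect.

\subsection{Simultaneous moves}

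The statement about $8_9$ comes from a handle slide. The infinite family comes from a general result about \emph{moves}. A move replaces a trivial tangle in a knot by a different trivial tangle with the same endpoints. Crossing changes, full twists on two or more strands, band surgeries, and insertions of nontrivial pure braids are all moves. Precise definitions are in Section \ref{defs}.

\begin{theorem}\label{moves}
Suppose that $M_1,\dots,M_n$ are moves on a knot $K\subset S^3$, with results $K_1,\dots,K_n$. Then there are infinitely many hyperbolic knots $J$ such that, for every $i$, some move on $J$ of the same type as $M_i$ has result $K_i$.
\end{theorem}

There is no restriction on the number of moves, and they need not all have the same type. By adding auxiliary moves to the list, we can force $J$ to resemble $K$ in several ways at once.

\begin{corollary}\label{transfer}
Let $K$ be an oriented knot, $\mathcal S\subset \U(K)$ a finite set, and $k\geq 1$. There are infinitely many hyperbolic knots $J$ with $\mathcal S\subset \U(J)$ that are smoothly concordant to $K$, are $S$-equivalent to $K$, and have the same Vassiliev invariants of order less than $k$ as $K$.
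\end{corollary}

\begin{proof}
By Lemma \ref{twists are moves}, each element of $\mathcal S$ is represented by a move on $K$. Add three more moves:
\begin{enumerate}
\item an oriented band surgery whose result is the split union of $K$ and an unknot;
\item a doubled-delta move, as in \cite{NS};
\item the insertion of a nontrivial element of the $k$th term of the lower central series of the pure braid group on three strands.
\end{enumerate}
Apply Theorem \ref{moves}. By (1), the knot $J$ is a band sum of $K$ with a split unknot, so it is concordant to $K$. A doubled-delta move preserves the $S$-equivalence class \cite{NS}. A move as in (3) preserves Vassiliev invariants of order less than $k$ \cite{Stanford}. Each of these two moves takes $J$ and $K$ to the same knot, which gives the remaining conclusions.
\end{proof}

In particular, whenever $\U(K)$ is finite and can be computed using obstructions that depend only on the concordance and $S$-equivalence classes, it is the unknotting set of infinitely many hyperbolic knots. Taking $K$ to be the unknot and using Lemma \ref{no others}, we obtain hyperbolic knots with unknotting set $\U_0$ and trivial Alexander polynomial.

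The \emph{Gordian complex} of Hirasawa and Uchida \cite{HU} has a vertex for each knot type. Distinct knots span a simplex when any two of them differ by one crossing change.

\begin{corollary}\label{gordian}
The link of every simplex of the Gordian complex is contractible.
\end{corollary}

\begin{proof}
Let $\sigma$ be a simplex, let $K$ be one of its vertices, and let $A$ be a finite (possibly empty) set of vertices of its link. Every knot in $\sigma\cup A$ is the result of a crossing change on $K$; for $K$ itself, use a nugatory crossing. Theorem \ref{moves} provides a knot outside $\sigma\cup A$ that is adjacent to every knot in $\sigma\cup A$. Hence the link is nonempty, and each of its finite subcomplexes lies in a cone within the link. All of its homotopy groups therefore vanish, and it is contractible by Whitehead's theorem.
\end{proof}

\begin{remark}
Altering a knot in a Brunnian fashion, so that the alteration disappears after any one of several crossing changes, is a well-established idea. It underlies the construction by Askitas and Kalfagianni \cite{AK} of knots $n$-adjacent to the unknot, as well as Habiro's claspers \cite{Habiro}. It is also the idea of Kawauchi's almost identical imitations \cite{Kawauchi}, which he applied to skein triples in \cite{Kawauchi-skein}. Baader \cite{Baader} proved that two knots at Gordian distance two have infinitely many common neighbors, and Hirasawa and Uchida \cite{HU} proved that every edge of the Gordian complex lies in simplices of all positive dimensions. Theorem \ref{moves} extends both statements. The work in its proof lies in making $J$ hyperbolic while leaving all of the tangles intact. This is not a direct application of the usual gluing theorems, since the punctured spheres around trivial tangles are compressible.
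\end{remark}

\subsection{Questions}

Our results do not determine all of the sets that occur as unknotting sets. They supply twists but give no new way of excluding them.

\begin{question}
Is every subset of $\U_0$ the unknotting set of some knot?
\end{question}

The knot $8_9$ is slice, as are the knots obtained from the unknot by Corollary \ref{transfer}.

\begin{question}
Is there a knot with unknotting set $\U_0$ that is not slice?
\end{question}

\section{Definitions and Conventions}\label{defs}

All 3-manifolds are compact and orientable. We write $N(\cdot)$ for a closed regular neighborhood and $E(L)$ for the exterior of a link $L\subset S^3$. If $c$ is a simple closed curve in the boundary of a 3-manifold $H$, then $H[c]$ is $H$ with a 2-handle attached along $c$. A 3-manifold is \emph{simple} if it is irreducible and $\partial$-irreducible and each of its properly embedded incompressible annuli and tori is $\partial$-parallel.

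Let $K$ be a knot and $D\subset S^3$ a disc transverse to $K$, with $\partial D$ disjoint from $K$. A positive or negative \emph{twist} along $D$ inserts a right-handed or left-handed full twist into the $|D\cap K|$ strands passing through $D$. Equivalently, it is $\mp1$ surgery on $\partial D$. The resulting knot therefore depends only on $\partial D$ and the sign. The \emph{index} of the twist is $l^{\pm}$, where $l=|\operatorname{lk}(\partial D,K)|$.

A tangle $(B,t)$ with $s$ strings is \emph{trivial} if it is homeomorphic, as a pair, to $(D^2\times I,\{s\text{ points}\}\times I)$.

\begin{definition}
A \emph{move} on an oriented knot $K$ is a triple $(B,t,t')$ such that:
\begin{enumerate}
\item $B\subset S^3$ is a 3-ball and $t=B\cap K$;
\item $(B,t)$ and $(B,t')$ are trivial tangles with the same endpoints;
\item $t$ and $t'$ are not isotopic in $B$ relative to $\partial B$.
\end{enumerate}
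Its \emph{result} is the link $(K\setminus t)\cup t'$, considered up to isotopy. Two moves have the \emph{same type} if there is an orientation-preserving homeomorphism between the triples that also preserves the orientation of $t$.
\end{definition}

The tangles of a move have at least two strings. A move of the same type as a twist is a twist with the same index and the same number of strands.

\begin{definition}
A \emph{witness} for a move $(B,t,t')$ is a simple closed curve in $\partial B\setminus t$ that bounds a disc in $B\setminus t'$ but does not bound a disc in $B\setminus t$.
\end{definition}

\section{Outline}

The knots in Theorem \ref{moves} are obtained by twisting $K$ many times along an unknot $\gamma$ that misses the balls of the moves. We need $K\cup\gamma$ to be hyperbolic, and we need $\gamma$ to split off as soon as any one move is performed.

Section \ref{basic} shows that every move has a witness and that the balls can be made disjoint. It also treats the knot $8_9$.

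Section \ref{brunnian} constructs $\gamma$. We extend each witness to a pants decomposition of its punctured sphere, in such a way that all of the pants are incompressible in the tangle exterior. We then join the decomposing curves into a handlebody $H$. Inside $H$ we choose $\gamma$ so that it bounds a disc after a 2-handle is attached along any one of these curves. Performing a move supplies such a 2-handle, attached along the witness.

Section \ref{hyperbolic} uses the pants to prove that $K\cup\gamma$ is hyperbolic. Section \ref{proofs} deduces the two theorems.

\section{Basic Properties}\label{basic}

A trivial tangle $(B,t)$ has \emph{no local knots}: if a ball in $B$ meets $t$ in a single properly embedded arc, then the arc is unknotted in that ball. Indeed, the fundamental group of the exterior of the arc embeds in the free group $\pi_1(B\setminus t)$.

\begin{lemma}\label{witness}
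Every move has a witness.
\end{lemma}

\begin{proof}
Let $(B,t,t')$ be a move with $s$ strings. Choose $s-1$ disjoint discs in $B\setminus t'$ that cut $B$ into balls, each containing one string of $t'$. Suppose that none of their boundaries is a witness. Then these curves bound discs in $B\setminus t$, and an innermost circle argument makes those discs disjoint. They cut $B$ into balls, each containing a single string of $t$. That string is unknotted and has the same endpoints as the corresponding string of $t'$. Thus some homeomorphism of $B$ that is the identity on $\partial B$ takes $t$ to $t'$. Such a homeomorphism is isotopic to the identity relative to $\partial B$, contrary to the definition of a move.
\end{proof}

\begin{lemma}\label{twists are moves}
The insertion of a nontrivial pure braid is a move. Every twist has the same index and result as a twist that is a move.
\end{lemma}

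\begin{proof}
For a braid in $D^2\times I$, the inclusions of the top and bottom punctured discs into the complement are isomorphisms on fundamental groups. Comparing them gives the Artin automorphism of the braid, which therefore depends only on the isotopy class of the tangle relative to the boundary. The first statement follows because the Artin representation is faithful.

A full twist on two or more strands is a nontrivial pure braid. If a twisting disc meets the knot fewer than two times, push a finger of its interior across the knot to add two intersections.
\end{proof}

\begin{lemma}\label{disjoint}
Finitely many moves on $K$ can be replaced by moves with the same types and results whose balls are pairwise disjoint.
\end{lemma}

\begin{proof}
Carrying a move along an ambient isotopy that preserves $K$ setwise changes neither its type nor its result. We may use a different isotopy for each move. Write the ball of a move as $D^2\times I$ with vertical strings, and choose an embedded arc in $\inter(D^2)\times\{1/2\}$ passing through all of the strings. By general position, isotopies preserving $K$ make the arcs of different moves disjoint. Further such isotopies shrink each ball into a small neighborhood of its arc.
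\end{proof}

To exclude twists, we use the Tristram--Levine signatures $\sigma_\omega$. The following is the case of \cite[Section 5]{AL} in which $\omega$ has prime order.

\begin{proposition}[Allen--Livingston]\label{signature}
Suppose that $l^\epsilon\in\U(K)$ and that $p$ is a prime dividing $l$. Put $r=l/p$ and $\omega=e^{2\pi i/p}$. Then
\[
\sigma_\omega(K)=s\bigl(1-2r(l-r)\bigr)\pm1,
\]
where $s\in\{1,-1\}$ is determined by $l^\epsilon$ and changes sign when $\epsilon$ does.
\end{proposition}

\begin{lemma}\label{no others}
If $0^+$ and $0^-$ both belong to $\U(K)$, then $\U(K)\subset\U_0$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{signature} with $l=0$. For every prime $p$, the signature at $e^{2\pi i/p}$ lies in both $\{0,2\}$ and $\{0,-2\}$, so it is zero. If $l\geq3$ and $p$ divides $l$, then $r(l-r)\geq l-1\geq2$. An unknotting twist of linking number $l$ would therefore make this signature nonzero.
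\end{proof}

The next lemma is a routine handle slide, for which we claim no originality.

\begin{lemma}\label{fusion}
If $K$ is a band sum of the two components of an unlink, then $1^+,1^-\in\U(K)$.
\end{lemma}

\begin{proof}
Let $O_1\cup O_2$ be the unlink and $b$ the band, and fix $\epsilon=\pm1$. Let $c$ be a nearby push-off of $O_2$ with framing $\epsilon$, pushed away from $b$. Then $c$ and $O_2$ cobound an annulus $A$ that meets $O_1\cup O_2\cup b$ only in $O_2$. The curve $c$ is unknotted, and $|\operatorname{lk}(c,K)|=1$.

After $\epsilon$ surgery on $c$, the annulus $A$ is capped off to a disc bounded by $O_2$ whose interior misses $O_1\cup b$. This disc and the band give an isotopy from $K$ to $O_1$. The curve $O_1$ bounds a disc disjoint from $c$, so it is still unknotted.
\end{proof}

\begin{proposition}\label{89}
$\U(8_9)=\U_0$.
\end{proposition}

\begin{proof}
The knot $8_9$ is the two-bridge knot with fraction $25/7$. It is amphichiral, has unknotting number one, and is a band sum of a two-component unlink; see the tables in \cite[Appendix F]{Survey} and, for the last property, also \cite{Lisca}. A crossing change can be performed by a twist of linking number $0$ and also by a twist of linking number $2$. Since mirroring reverses the sign of a twist, $\U(8_9)$ contains $0^\pm$ and $2^\pm$. Lemmas \ref{fusion} and \ref{no others} complete the proof.
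\end{proof}

\section{A Brunnian Curve}\label{brunnian}

We need two existence theorems for simple 3-manifolds. Each is stated only in the generality in which it is used.

\begin{theorem}[{Myers \cite[Theorem 1.1]{Myers}}]\label{myers}
Let $Y$ be a connected 3-manifold with no spherical boundary component. Any nonempty finite collection of disjoint properly embedded arcs in $Y$ is homotopic, relative to its endpoints, to such a collection whose exterior is simple.
\end{theorem}

\begin{theorem}[{Kawauchi \cite[Theorem 1.1]{Kawauchi}}]\label{kawauchi}
Let $L$ be a nonempty compact 1-manifold properly embedded in a connected 3-manifold $V$. Suppose that $L$ meets each spherical component of $\partial V$ in at least three points. Then there is a pair $(V^*,L^*)$, together with a bijection $a\mapsto a^*$ from the components of $L$ to those of $L^*$, such that:
\begin{enumerate}
\item the exterior of $L^*$ is hyperbolic, with cusps at its torus boundary components and with its other boundary components totally geodesic, so that it is simple;
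\item for each component $a$ of $L$, the pair $(V^*,L^*\setminus a^*)$ is diffeomorphic to $(V,L\setminus a)$ by a diffeomorphism respecting the bijection.
\end{enumerate}
\end{theorem}

For this section and the next, fix moves $(B_i,t_i,t_i')$ on $K$, for $1\leq i\leq n$. Assume that $n\geq2$ and that the balls are pairwise disjoint. Put
\[
W_i=B_i\cap E(K),\qquad F_i=\partial B_i\cap E(K),\qquad Y=\overline{E(K)\setminus\textstyle\bigcup_i W_i}.
\]
Each $W_i$ is a handlebody, and each $F_i$ is a planar surface with at least four boundary components. The manifold $Y$ is the exterior of the handlebody $N(K)\cup\bigcup_iB_i$, so it is connected and has connected boundary of genus at least three.

By Lemma \ref{witness}, we may choose a witness $\lambda_i\subset F_i$ for each move. By Dehn's lemma, $\lambda_i$ is not null-homotopic in $W_i$. It has an even number of endpoints of $t_i'$ on each side, so it is not parallel into $\partial F_i$.

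\begin{lemma}\label{pants}
There is a pants decomposition $\C_i$ of $F_i$ that contains $\lambda_i$ and has no curve that is null-homotopic in $W_i$.
\end{lemma}

\begin{proof}
Begin with $\lambda_i$ and add curves one at a time. Suppose that the curves chosen so far cut off a piece $S\subset F_i$ with at least four boundary components. Each of these is a chosen curve or a meridian of $t_i$, so none is null-homotopic in $W_i$.

Take a disc with three holes in $S$ whose holes are three components of $\partial S$, and let $x,y,z$ be the standard generators of its fundamental group. Each of $xy$, $yz$, and $xz$ is represented by a simple closed curve that encloses exactly two of the holes. These curves are essential and not $\partial$-parallel in $S$. If all three were trivial in $\pi_1(W_i)$, then in that group we would have $z=y^{-1}=x$ and $x^2=1$. This is impossible, since $\pi_1(W_i)$ is free and $x\neq1$. So one of the three curves can be added.
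\end{proof}

List the curves of $\C=\bigcup_i\C_i$ as $c_1,\dots,c_g$, noting that $g\geq n\geq2$. Let $A_1,\dots,A_g$ be disjoint annular neighborhoods of these curves in the interior of $\bigcup_iF_i$. By Theorem \ref{myers}, there are disjoint arcs $\alpha_1,\dots,\alpha_{g-1}$ in $Y$ whose exterior is simple and such that $\alpha_j$ joins $\inter A_j$ to $\inter A_{j+1}$.

Let $H\subset Y$ be the union of thin collars $A_j\times I$ and neighborhoods of the arcs. It is a boundary connected sum of $g$ solid tori, and $A_j\subset\partial H$ is a longitudinal annulus on the $j$th of them. The handlebody $H$ is disjoint from $N(K)$ and meets $\bigcup_iB_i$ exactly in $\bigcup_jA_j$. The manifold
\[
Y_0=\overline{Y\setminus H}
\]
is homeomorphic to the exterior of the arcs in $Y$. It is therefore simple, and its boundary is connected and is not a torus.

\begin{lemma}\label{gamma}
There is a knot $\gamma\subset\inter H$ whose exterior $H_\gamma$ in $H$ is simple and which bounds a disc in $H[c_j]$ for every $j$.
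\end{lemma}

\begin{proof}
Attaching 2-handles to $H$ along all of the curves $c_j$ produces a 3-ball $V$. Let $a_1,\dots,a_g$ be the cocores of the handles, and let $o$ be the boundary of a small disc in $\inter H$. The 1-manifold $L=o\cup a_1\cup\dots\cup a_g$ meets $\partial V$ in $2g\geq4$ points, so Theorem \ref{kawauchi} applies.

Using conclusion (2) for the component $o$, identify $(V^*,L^*\setminus o^*)$ with $(V,\bigcup_ja_j)$. Then $o^*$ becomes a knot $\gamma$ in the complement of the cocores, and we may isotope it within that complement into $\inter H$. By conclusion (1), $H_\gamma$ is simple. By conclusion (2) for the component $a_j$, the knot $\gamma$ bounds a disc that misses every cocore other than $a_j$. Pushing this disc out of the other 2-handles places it in $H[c_j]$.
\end{proof}

\section{Hyperbolicity}\label{hyperbolic}

We keep the notation of the previous section. Our goal here is:

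\begin{proposition}\label{link}
The link $K\cup\gamma$ is hyperbolic.
\end{proposition}

The surface $\partial H$ divides $E(K\cup\gamma)$ into $H_\gamma$ and
\[
X=Y_0\cup W_1\cup\dots\cup W_n.
\]
The boundary of $X$ is $\partial H\sqcup\partial E(K)$. Inside $X$, the manifold $Y_0$ meets the handlebodies $W_i$ along the surface
\[
P=\bigcup_iF_i\setminus\bigcup_j\inter A_j,
\]
which is a disjoint union of pairs of pants. Cutting $\partial Y_0$ along $\partial P$ produces pieces of three kinds:
\begin{enumerate}
\item[(a)] the components of $P$;
\item[(b)] annuli in $\partial E(K)$, each adjacent only to pieces of kind (a);
\item[(c)] the surface $\partial H\setminus\bigcup_j\inter A_j$, which is a sphere with $2g\geq4$ holes.
\end{enumerate}
No piece is a disc, so every curve of $\partial P$ is essential in $\partial Y_0$.

\begin{lemma}\label{P incompressible}
The surface $P$ is incompressible in $X$, and $X$ is irreducible.
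\end{lemma}

\begin{proof}
An essential simple closed curve in $P$ is parallel to a component of $\partial P$. It does not bound a disc in any $W_i$, by Lemma \ref{pants}. It does not bound a disc in $Y_0$, because $Y_0$ is $\partial$-irreducible. Thus $X$ is a union of irreducible manifolds along an incompressible surface, and so it is irreducible.
\end{proof}

\begin{lemma}\label{H incompressible}
The surface $\partial H$ is incompressible in $X$.
\end{lemma}

\begin{proof}
Suppose otherwise. Choose a compressing disc $D$, transverse to $P$, that minimizes $(|\partial D\cap\partial P|,|D\cap P|)$ lexicographically. By Lemma \ref{P incompressible}, $D\cap P$ contains no circles.

\textbf{Case 1:} $D\cap P=\varnothing$.

If $D\subset W_i$, then $\partial D$ is a core of some annulus $A_j$, contrary to Lemma \ref{pants}. If $D\subset Y_0$, then $\partial D$ bounds a disc in $\partial Y_0$. That disc contains no curve of $\partial P$, so it lies in $\partial H$. This contradicts the choice of $D$ as a compressing disc.

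\textbf{Case 2:} $D\cap P\neq\varnothing$.

The components of $D\cap Y_0$ are discs whose boundaries cross $\partial P$. These boundaries are inessential in $\partial Y_0$. Hence there is a bigon in $\partial Y_0$ with one side in $\partial(D\cap Y_0)$ and the other in $\partial P$. An innermost such bigon has interior disjoint from $D\cup\partial P$, and it lies in a piece of kind (a) or (c).

If it lies in the piece of kind (c), an isotopy of $\partial D$ across it reduces $|\partial D\cap\partial P|$. If it lies in $P$, surgery on $D$ along it produces two discs with boundary in $\partial H$, each meeting $\partial P$ in fewer points than $D$ does. At least one of them is a compressing disc. Both possibilities contradict minimality.
\end{proof}

\begin{lemma}\label{tori}
Every incompressible torus in $X$ is parallel to $\partial E(K)$.
\end{lemma}

\begin{proof}
Let $T$ be such a torus, isotoped to minimize $|T\cap P|$. Neither $Y_0$ nor any $W_i$ contains an incompressible torus, so $T$ meets $P$. By Lemma \ref{P incompressible} and minimality, $P$ cuts $T$ into incompressible annuli, none of which is parallel into $P$. Say that one of these annuli \emph{follows $K$} if it is parallel to a component of $\partial E(K)$ cut along $\partial P$, through a product region that meets $P$ in two collars of curves of $\partial P$.

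\textbf{Claim 1:} Each annulus $R$ of $T\cap Y_0$ follows $K$.

Since $Y_0$ is simple, $R$ is parallel to an annulus $R'\subset\partial Y_0$. This annulus is not contained in $P$. The curves of $\partial P$ in $R'$ are essential, so they cut $R'$ into annuli. The two outer annuli are collars in $P$. The others are entire pieces of $\partial Y_0$ and so must be of kind (b). No two pieces of kind (b) are adjacent, so there is exactly one. This proves the claim.

It follows that every curve of $T\cap P$ bounds a disc in some $\partial B_i$ that meets $K$ once and meets $E(K)$ in a collar in $P$.

\textbf{Claim 2:} Each annulus $R$ of $T\cap W_i$ follows $K$.

Let $d_1,d_2\subset\partial B_i$ be the discs just described that are bounded by the components of $\partial R$. They are either nested or disjoint.

Suppose that $d_1\subset d_2$. The torus $R\cup(d_2\setminus\inter d_1)$ bounds a region $Q\subset W_i$. Adding a thin collar $d_1\times I\subset B_i$ to $Q$ produces a ball that meets $t_i$ in a single arc, and the exterior of that arc is $Q$. Since $t_i$ has no local knots, $Q$ is a solid torus on which the core of $R$ is a longitude. Then $R$ is parallel into $P$, a contradiction.

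So $d_1$ and $d_2$ are disjoint. The sphere $R\cup d_1\cup d_2$ bounds a ball in $B_i$ that meets $t_i$ in a single string. This string is unknotted in the ball, so $R$ follows $K$. This proves the claim.

Choose an annulus of $T$ whose product region contains no other part of $T$. Its boundary curves are the curves of $T\cap P$ closest to the corresponding components of $\partial P$. Consequently, the product regions of the two neighboring annuli also contain no other part of $T$. Continuing around $T$, we find that the product regions fit together to form a product between $T$ and $\partial E(K)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{link}]
By Lemmas \ref{gamma}, \ref{P incompressible}, and \ref{H incompressible}, the exterior $E(K\cup\gamma)$ is the union of the irreducible manifolds $X$ and $H_\gamma$ along the incompressible surface $\partial H$. It is therefore irreducible.

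Isotope an incompressible torus in $E(K\cup\gamma)$ to meet $\partial H$ minimally. Every incompressible annulus in $H_\gamma$ is $\partial$-parallel, so the torus is disjoint from $\partial H$. It is then $\partial$-parallel, by Lemma \ref{gamma} if it lies in $H_\gamma$ and by Lemma \ref{tori} if it lies in $X$.

Finally, a Seifert fibered space with nonempty boundary contains no closed two-sided incompressible surface of genus at least two, whereas $\partial H$ has genus $g\geq2$. By Thurston's hyperbolization theorem \cite{Thurston}, $K\cup\gamma$ is hyperbolic.
\end{proof}

\section{Twisting along the Brunnian Curve}\label{proofs}

\begin{proof}[Proof of Theorem \ref{moves}]
By adding crossing changes to the list and applying Lemma \ref{disjoint}, we may assume that $n\geq2$ and that the balls of the moves are pairwise disjoint. Construct $H$ and $\gamma$ as in Section \ref{brunnian}.

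Fix $i$, and write $K_i=(K\setminus t_i)\cup t_i'$. The witness $\lambda_i$ bounds a disc in $B_i\setminus t_i'$. The union of $H$ with a neighborhood of this disc in $B_i$ is a copy of $H[\lambda_i]$ in $S^3\setminus K_i$. Since $\lambda_i\in\C$, Lemma \ref{gamma} shows that $\gamma$ bounds a disc disjoint from $K_i$. Let $\Omega_i$ be a ball neighborhood of that disc, disjoint from $K_i$ and containing $N(\gamma)$.

In particular, $\gamma$ is unknotted, so $1/m$ surgery on it gives $S^3$. Let $h_m\colon E(\gamma)\to S^3$ be the resulting orientation-preserving embedding, and put $J_m=h_m(K)$. Since $B_i\subset E(\gamma)$, the triple
\[
\bigl(h_m(B_i),\,h_m(t_i),\,h_m(t_i')\bigr)
\]
is a move on $J_m$ of the same type as $M_i$. Its result is $h_m(K_i)$. The restriction of $h_m$ to the ball $S^3\setminus\inter\Omega_i$ preserves orientation, so it is isotopic to the inclusion. Hence $h_m(K_i)$ is isotopic to $K_i$, by an isotopy respecting any orientation of $K_i$.

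The exterior of $J_m$ is the $1/m$ filling of $E(K\cup\gamma)$ along $\gamma$. By Proposition \ref{link} and Thurston's hyperbolic Dehn surgery theorem \cite{Thurston-notes}, $J_m$ is hyperbolic for all large $m$. The volumes of these knots are strictly less than the volume of $K\cup\gamma$ and converge to it. The knots $J_m$ therefore represent infinitely many knot types.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
The first statement is Proposition \ref{89}. For the second, let $K$ be the unknot. Each of the following six twists takes $K$ to the unknot:
\begin{itemize}
\item a twist of either sign along a disc that meets $K$ twice and whose boundary is split from $K$;
\item a twist of either sign along a disc that meets $K$ three times and whose boundary is a meridian of $K$;
\item the twist on two strands that takes the closure of the 2-braid $\sigma_1^{-1}$ to the closure of $\sigma_1$, and its inverse.
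\end{itemize}
Their indices are $0^\pm$, $1^\pm$, and $2^\pm$, respectively. Each inserts a full twist on at least two strands, so each is a move by Lemma \ref{twists are moves}. Theorem \ref{moves} gives infinitely many hyperbolic knots $J$ that are unknotted by twists with these six indices, on the same numbers of strands. Thus $\U_0\subset\U(J)$, and equality holds by Lemma \ref{no others}.
\end{proof}

\end{document}
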